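\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\cc}{\mathfrak c}
\newcommand{\B}{\mathcal B}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[Large S and L spaces from CH]{Large S and L spaces from the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Continuum Hypothesis yields a zero-dimensional space of cardinality $2^{\cc}$ whose countable power is Lindel\"of and hereditarily separable. This answers a question of Juh\'asz. It also yields a topological group of weight $2^{\cc}$ whose countable power is hereditarily Lindel\"of.
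\end{abstract}
\maketitle

\section{Introduction}\label{sect1}

Every space in this note is Hausdorff. An {\it S space} is a regular, hereditarily separable space which is not Lindel\"of, and an {\it L space} is a regular, hereditarily Lindel\"of space which is not separable. Spaces of either kind have {\it countable spread}, that is, they have no uncountable discrete subspace. We write $\cc$ for $2^{\aleph_0}$ and CH for the Continuum Hypothesis. Other terms are used as in \cite{E} and \cite{K}.

A. Dow and R.M. Stephenson, Jr.\ showed in \cite{DS} how badly spaces of countable spread can behave in products. They found, in ZFC, two nowhere separable subspaces of J. Moore's L space \cite{M} whose product has no dense Lindel\"of subspace. It follows that the product of a Lindel\"of space and a space of countable spread can fail to be cellular-Lindel\"of in the sense of A. Bella and S. Spadaro \cite{BS}. These subspaces have cardinality and weight $\aleph_1$.

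At the other extreme, CH gives S and L spaces of cardinality and weight $\aleph_1$ whose countable powers still have countable spread (see \cite{R}). Our subject is how much larger such spaces can be. The classical upper bounds, which may be found in \cite{H}, are these.

\begin{Theorem}\label{bounds}
A space of countable spread has cardinality at most $2^{\cc}$. A hereditarily Lindel\"of space has cardinality at most $\cc$. A regular space of density $\kappa$ has weight at most $2^\kappa$.
\end{Theorem}

So an S space has at most $2^{\cc}$ points, and an L space has weight at most $2^{\cc}$. By forcing, A. Hajnal and I. Juh\'asz proved in \cite{HJ1} and \cite{HJ2} that each of these two bounds can be attained. V.V. Fedorchuk then obtained the following.

\begin{Theorem}[\cite{F}]\label{fedorchuk}
Jensen's principle $\diamondsuit$ implies that there is a compact, hereditarily separable space of cardinality $2^{\cc}$.
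\end{Theorem}

A.V. Ivanov \cite{I}, also using $\diamondsuit$, refined the method so as to make all finite powers hereditarily separable. All the examples of cardinality or weight greater than $\cc$ that we know of come from forcing or from principles which go beyond CH. Juh\'asz asked whether this is necessary, and S. Shelah included the question in his list of problems.

\begin{Question}[\cite{Sh}, Question 3.1]\label{juhasz}
Does {\rm CH} imply that there is an S space of cardinality $\aleph_2$?
\end{Question}

The answer is yes. In fact CH suffices to reach the upper bound, even for spaces which are as well behaved in countable powers as they are themselves.

\begin{Theorem}\label{main}
Assume {\rm CH}. There is a zero-dimensional space $X$ of cardinality $2^{\cc}$ such that $X^\omega$ is Lindel\"of and hereditarily separable. Removing any one point from $X$ leaves an S space.
\end{Theorem}

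The corresponding question for L spaces has the same answer.

\begin{Theorem}\label{dual}
Assume {\rm CH}. There is a zero-dimensional topological group $G$ of cardinality $\aleph_1$ and weight $2^{\cc}$ such that $G^\omega$ is hereditarily Lindel\"of. In particular, $G$ is an L space.
\end{Theorem}

In Section \ref{sect2} we explain why $X$ cannot be expected to be compact. The space is defined in Section \ref{sect3}, and Theorem \ref{main} is proved in Section \ref{sect4}. Theorem \ref{dual} is derived from it in Section \ref{sect5}.

\section{Seeking a large space of countable spread}\label{sect2}

Some hypothesis beyond ZFC is needed in Theorem \ref{main}. S. Todor\v cevi\'c \cite{T} proved it consistent that there are no S spaces, and then every regular, hereditarily separable space has cardinality at most $\cc$ by Theorem \ref{bounds}.

One might try to prove Theorem \ref{fedorchuk} itself from CH. A theorem of Dow and T. Eisworth rules this out.

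\begin{Theorem}[\cite{DE}]\label{doweisworth}
It is consistent with {\rm CH} that every compact space of countable tightness is sequential.
\end{Theorem}

\begin{Corollary}\label{nocompact}
It is consistent with {\rm CH} that every hereditarily separable space which is locally compact, or is a Lindel\"of $\Sigma$-space, has cardinality at most $\cc$.
\end{Corollary}

\begin{proof}
Work in the model of Theorem \ref{doweisworth}. A compact, hereditarily separable space has countable tightness. Being separable and sequential, it has at most $\cc$ points. The one-point compactification of a hereditarily separable, locally compact space is hereditarily separable, and a Lindel\"of $\Sigma$-space is a union of at most $\cc$ compact sets.
\end{proof}

We therefore give up compactness, but we keep one feature of Fedorchuk's resolutions. Each new clopen set will be attached to a node of a tree, and away from that node it will agree locally with clopen sets defined earlier. These earlier sets will be chosen generically over a countable model, as in the CH constructions of Hajnal and Juh\'asz \cite{HJ3}.

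In a resolution, the sets attached to the nodes along a branch are nested, so a single neighborhood is constrained by infinitely many earlier choices. Our sets are not nested, and each neighborhood involves only finitely many choices. We can then find a countable model such that each of these choices either belongs to the model or was made generically over it. This observation takes the place of $\diamondsuit$.

\section{A topology on the branches of $2^{<\omega_1}$}\label{sect3}

From now on we assume CH. Let $T=2^{<\omega_1}$ and let $X$ be the set $2^{\omega_1}$, so that $|T|=\aleph_1$ and $|X|=2^{\cc}$. Members of $T$ will be called {\it nodes}. The {\it cone} of a node $t$ is
\[
[t]=\{x\in X:t\subset x\}.
\]
For $u,v\in T\cup X$ we write $u\perp v$ if neither extends the other. In that case $\Delta(u,v)$ is the least ordinal at which they differ.

Fix a one-to-one enumeration $\langle s_\alpha:\alpha<\omega_1\rangle$ of $T$ and an enumeration $\langle h_\alpha:\alpha<\omega_1\rangle$ of $H(\omega_1)$. Let $\theta=(2^{\cc})^+$. We define sets $U_\alpha\subset X$ by recursion on $\alpha<\omega_1$.

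\begin{Definition}\label{construction}
Suppose that $\langle U_\beta:\beta<\alpha\rangle$ has been defined.
\begin{enumerate}
\item Let $\B_\alpha$ be the countable algebra of subsets of $X$ generated by $\{U_\beta:\beta<\alpha\}$.
\item Choose a countable $N_\alpha\prec H(\theta)$ which contains $\langle U_\beta:\beta<\alpha\rangle$, and contains $s_\beta$ and $h_\beta$ for all $\beta\leq\alpha$.
\item Let $P_\alpha$ be the poset of finite partial functions from $\dom s_\alpha$ into $\B_\alpha$. Choose a function $W_\alpha:\dom s_\alpha\to\B_\alpha$ which extends a member of each dense subset of $P_\alpha$ that belongs to $N_\alpha$. If $\dom s_\alpha=\eta+1$, we also require that $W_\alpha(\eta)=\emptyset$.
\item Put
\[
U_\alpha=[s_\alpha]\cup\{x\in X: x\perp s_\alpha\text{ and }x\in W_\alpha(\Delta(x,s_\alpha))\}.
\]
\end{enumerate}
\end{Definition}

A function as in (3) exists because only countably many dense sets have to be met, starting from a single condition.

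Let $\B=\bigcup_{\alpha<\omega_1}\B_\alpha$. For the rest of the note, $X$ carries the topology which has $\B$ as a base. It is zero-dimensional and has weight at most $\aleph_1$. The cones are not declared to be open.

\begin{Claim}\label{separate}
If $s\in T$ and $s_\beta=s\cat1$, then $U_\beta\cap[s]=[s\cat1]$. Hence $X$ is Hausdorff.
\end{Claim}

\begin{proof}
By definition $[s\cat1]\subset U_\beta$. If $x\in[s\cat0]$, then $\Delta(x,s_\beta)=\dom s$ and $W_\beta(\dom s)=\emptyset$, so $x\notin U_\beta$. To separate two points, take $s$ to be their longest common initial segment.
\end{proof}

\begin{Claim}\label{cones}
For each $B\in\B$ there is $\rho<\omega_1$ such that membership of $x$ in $B$ depends only on $x\res\rho$. Hence every $G_\delta$-set containing a point $x$ contains a cone $[x\res\rho]$.
\end{Claim}

\begin{proof}
It is enough to treat $B=U_\alpha$, by induction on $\alpha$. Any $\rho\geq\dom s_\alpha$ which works for all of the countably many members of $\B_\alpha$ works for $U_\alpha$.
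\end{proof}

Next we choose convenient neighborhoods in the finite powers. Let $J$ be a finite set and $z\in X^J$. For a finite set $E\subset\omega_1$, let
\[
V(z,E)=\{y\in X^J: y_i\in U_\alpha\Leftrightarrow z_i\in U_\alpha\text{ for all }i\in J\text{ and }\alpha\in E\}.
\]
We call $E$ {\it $z$-closed} if, whenever $\alpha\in E$, $i\in J$ and $z_i\perp s_\alpha$, the set $W_\alpha(\Delta(z_i,s_\alpha))$ belongs to the algebra generated by $\{U_\beta:\beta\in E\cap\alpha\}$.

\begin{Claim}\label{closed}
The sets $V(z,E)$, where $E$ is finite and $z$-closed, form a local base at $z$.
\end{Claim}

\begin{proof}
A union of $z$-closed sets is $z$-closed, so it suffices to show by induction that each $\alpha$ lies in a finite $z$-closed set. The finitely many sets $W_\alpha(\Delta(z_i,s_\alpha))$ are Boolean combinations of finitely many $U_\beta$ with $\beta<\alpha$. Put each of these $\beta$ into a finite $z$-closed set, take the union, and add $\alpha$.
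\end{proof}

\section{The countable power of $X$}\label{sect4}

A {\it suitable model} is a countable elementary submodel of $H(\theta)$ which contains the two enumerations fixed in Section \ref{sect3}. If $N$ is suitable and $x\in X$, let $\lambda_N(x)$ be the least ordinal $\lambda$ such that $x\res\lambda\notin N$.

\begin{Fact}\label{models}
Let $N$ be a suitable model, $\delta=N\cap\omega_1$, and $x\in X$.
\begin{enumerate}
\item $\lambda_N(x)$ is a limit ordinal, and $\lambda_N(x)\leq\delta$.
\item No node in $N$ extends $x\res\lambda_N(x)$.
\item Distinct members of $X\cap N$ differ below $\delta$.
\item $s_\beta\in N$ if and only if $\beta<\delta$.
\end{enumerate}
\end{Fact}

\begin{proof}
The node $x\res\delta$ is not in $N$, because its domain is not. The set $T\cap N$ contains the empty node and is closed under one-step extensions and under restrictions. This gives (1) and (2). Statements (3) and (4) follow from elementarity.
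\end{proof}

For $t,t'\in T^J$, we put $[t]=\prod_{i\in J}[t_i]$, and we say that $t'$ {\it extends} $t$ if $t_i\subset t'_i$ for every $i\in J$. Both parts of Theorem \ref{main} rest on the next lemma.

\begin{Lemma}\label{key}
Let $N\in M$ be suitable models, $J$ a finite set, and $z\in X^J$. Let $E$ be a finite $z$-closed set with $E\cap M\subset N$. Suppose that $R\in M$ is a subset of $(T\cap N)^J$ with the following properties.
\begin{enumerate}
\item[(A)] If $t\in R$ and $z_i\neq z_j$, then $t_i\perp t_j$.
\item[(B)] For every choice of ordinals $\nu_i<\lambda_N(z_i)$, $i\in J$, some $t\in R$ extends $\langle z_i\res\nu_i:i\in J\rangle$.
\item[(C)] Every $t\in R$ has an extension $t'\in R$ such that $t'_i\perp z_i$ for all $i\in J$.
\end{enumerate}
Then $[t]\subset V(z,E)$ for some $t\in R$.
\end{Lemma}

We first draw the two conclusions, and prove the lemma at the end of the section. In both applications $M$ will be the union of a chain $M_0\in M_1\in\cdots$ of suitable models. Then $M$ is suitable, and every finite subset of $M$ is contained in a suitable model $N\in M$, namely one of the $M_k$.

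Recall that a sequence $\langle x^\xi:\xi<\omega_1\rangle$ is {\it left-separated} if each $x^\xi$ has a neighborhood containing no $x^\zeta$ with $\zeta<\xi$. A space is hereditarily separable exactly when it has no such sequence.

\begin{Theorem}\label{hs}
The space $X^\omega$ is hereditarily separable.
\end{Theorem}

\begin{proof}
Given a left-separated sequence in $X^\omega$, uncountably many of the separating basic neighborhoods depend on the same finitely many coordinates. So it suffices to consider finite powers. Suppose that $n$ is least such that $X^n$ contains a left-separated sequence $\langle x^\xi:\xi<\omega_1\rangle$.

If some coordinate were constant on an uncountable subsequence, or two coordinates agreed on an uncountable subsequence, we could omit a coordinate and lower $n$. After passing to a subsequence we may therefore assume that each map $\xi\mapsto x^\xi_i$ is one-to-one, and that each $x^\xi$ has pairwise distinct entries.

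Let $M$ be the union of a chain as above, with the sequence in $M_0$. Let $\xi=M\cap\omega_1$ and $z=x^\xi$. By Claim \ref{closed}, there is a finite $z$-closed set $E$ such that $V(z,E)$ contains no $x^\zeta$ with $\zeta<\xi$. Choose $N=M_k$ containing $E\cap M$, and let $\delta=N\cap\omega_1$. Put
\[
Z=\{\zeta<\delta: x^\zeta_i\res\delta\neq z_i\res\delta\text{ for all }i<n\}.
\]
By Fact \ref{models}(3), at most $n$ members of $\delta$ are missing from $Z$. Hence $Z\in M$.

Let $R$ consist of those tuples $\langle x^\zeta_i\res\rho:i<n\rangle$, with $\zeta\in Z$ and $\rho<\delta$, whose entries are pairwise distinct. Then $R\in M$ and $R\subset(T\cap N)^n$. Condition (A) is clear. Condition (C) holds because we may increase $\rho$ until it exceeds each $\Delta(x^\zeta_i,z_i)$.

To check (B), let $\nu_i<\lambda_N(z_i)$ be given. The set
\[
\{\zeta<\omega_1: z_i\res\nu_i\subset x^\zeta_i\text{ for all }i<n\}
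\]
belongs to $N$ and contains $\xi\notin N$. So it has infinitely many members below $\delta$, and one of them, say $\zeta$, is in $Z$. The entries of $x^\zeta$ differ from one another below $\delta$. Thus every sufficiently large $\rho<\delta$ gives a member of $R$ as required.

By Lemma \ref{key}, there is $t\in R$ with $[t]\subset V(z,E)$. But $[t]$ contains some $x^\zeta$ with $\zeta<\delta<\xi$, which contradicts the choice of $E$.
\end{proof}

\begin{Theorem}\label{lindelof}
The space $X^\omega$ is Lindel\"of.
\end{Theorem}

\begin{proof}
Since $X^\omega$ has weight at most $\aleph_1$, it is enough to show the following. For every sequence $\langle x^\xi:\xi<\omega_1\rangle$ in $X^\omega$ there is a point $z$ each of whose neighborhoods contains $x^\xi$ for uncountably many $\xi$.

Let $M$ be the union of a chain as above, with the sequence in $M_0$. Let $\delta=M\cap\omega_1$, and for $i<\omega$ put
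\[
u_i=x^\delta_i\res\lambda_M(x^\delta_i).
\]
Thus $u_i\notin M$, the length of $u_i$ is a limit ordinal, and all proper initial segments of $u_i$ are in $M$.

Call $i$ {\it fixed} if some member of $X\cap M$ extends $u_i$, and then let $z_i$ be such a member. In this case $u_i$ has length $\delta$, since otherwise it would belong to $M$. Call $i$ {\it free} if it is not fixed, and then let $z_i$ be $u_i$ followed by zeros. No $u_i$ is a proper initial segment of a $u_j$, so
\begin{equation}\label{split}
u_i\perp u_j\quad\text{whenever $i$ and $j$ are free and }z_i\neq z_j.
\end{equation}

Fix a basic neighborhood $\prod_{i<\omega}V_i$ of $z=\langle z_i:i<\omega\rangle$. Divide the finitely many $i$ with $V_i\neq X$ into the set $F$ of fixed indices and the set $J$ of free ones. Say that $t\in T^J$ is {\it heavy} if for every $\rho<\omega_1$ there is $\xi>\rho$ such that
\[
t_i\subset x^\xi_i\text{ for all }i\in J,\qquad z_i\res\rho\subset x^\xi_i\text{ for all }i\in F.
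\]
By Claim \ref{cones}, we have $[z_i\res\rho]\subset V_i$ for all $i\in F$ once $\rho$ is large. It therefore suffices to find a heavy $t$ such that $[t_i]\subset V_i$ for all $i\in J$. We need two properties of heavy tuples.

\begin{enumerate}
\item[(i)] If $t_i$ is a proper initial segment of $u_i$ for each $i\in J$, then $t$ is heavy.
\item[(ii)] If $t$ is heavy, $i\in J$, and $[t_i]$ is the union of countably many cones $[r_m]$, then replacing $t_i$ by one of the $r_m$ gives a heavy tuple.
\end{enumerate}

For (i), note that $t$ and the $z_i$ with $i\in F$ lie in $M$. If $t$ were not heavy, some $\rho<\delta$ would witness this, and $\xi=\delta$ shows that no such $\rho$ does. For (ii), if none of the new tuples were heavy, the supremum of the witnessing ordinals would show that $t$ is not heavy.

If $J$ is empty, (i) finishes the proof. Otherwise let $z'=z\res J$, and choose a finite $z'$-closed set $E$ with $V(z',E)\subset\prod_{i\in J}V_i$. Choose $N=M_k$ containing $E\cap M$ and the points $z_i$ for $i\in F$, and let $\delta'=N\cap\omega_1$.

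For $i\in J$ there is, by Fact \ref{models}(3), at most one $w\in X\cap N$ with $w\res\delta'=z_i\res\delta'$. If there is one, call it $w_i$. Since $i$ is free, $u_i\perp w_i$. Let $S$ be the set of heavy $t\in T^J$ such that
\[
t_i\perp t_j\text{ whenever }z_i\neq z_j,\qquad t_i\perp w_i\text{ whenever }w_i\text{ exists}.
\]
This definition uses only finitely many parameters, all in $N$, so $S\in N$. Put $R=S\cap N$. Then $R\in M$, and (A) holds for $z'$ and $R$.

To check (B), let $\nu_i<\lambda_N(z_i)$ be given. Since $u_i\notin N$, the node $z_i\res\nu_i$ is a proper initial segment of $u_i$. Take sufficiently long proper initial segments of the $u_i$. By (i), by \eqref{split}, and because $u_i\perp w_i$, they form a member of $S$ extending $\langle z_i\res\nu_i:i\in J\rangle$. By elementarity there is such a member of $S$ in $N$.

To check (C), note that a heavy extension of a member of $S$ is again in $S$. So we may deal with one $i\in J$ at a time. Let $t\in R$, and suppose that no heavy extension $t'\in N$ of $t$ satisfies $t'_i\perp z_i$. The $i$th entries of these extensions are then initial segments of $z_i$, and hence pairwise comparable. By elementarity, the $i$th entries of all heavy extensions of $t$ form a chain. Its union $w$ belongs to $N$.

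If $w$ had countable length, $[t_i]$ would be the union of the cones of $w\cat0$, of $w\cat1$, and of the nodes $(w\res\eta)\cat(1-w(\eta))$ for $\dom t_i\leq\eta<\dom w$. None of these nodes is an initial segment of $w$, so this contradicts (ii). Thus $w\in X\cap N$.

For each $\rho<\delta'$, elementarity now gives a heavy extension of $t$ in $N$ whose $i$th entry is longer than $\rho$. Hence $w\res\delta'=z_i\res\delta'$, and so $w=w_i$. But $t_i\subset w$, which is impossible for $t\in S$. This proves (C).

Lemma \ref{key} gives a heavy $t$ with $[t]\subset V(z',E)$, as required.
\end{proof}

The next corollary completes the proof of Theorem \ref{main}. With $\kappa=\aleph_2$, it answers Question \ref{juhasz}.

\begin{Corollary}\label{sspace}
For every $x\in X$, the space $X\setminus\{x\}$ is an S space. It contains an S space of each cardinality $\kappa$ with $\aleph_1\leq\kappa\leq2^{\cc}$.
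\end{Corollary}

\begin{proof}
Let $Y\subset X\setminus\{x\}$ meet $[x\res\rho]$ for every $\rho<\omega_1$. The whole of $X\setminus\{x\}$ does so, and there is such a set of each cardinality in the given range. The clopen sets which miss $x$ cover $Y$. By Claim \ref{cones}, no countably many of them do. So $Y$ is not Lindel\"of, and it is hereditarily separable by Theorem \ref{hs}.
\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma \ref{key}]
Let $\delta=N\cap\omega_1$ and $\lambda_i=\lambda_N(z_i)$. For $\alpha\in E$, put
\[
I_\alpha=\{i\in J: z_i\res\lambda_i\subset s_\alpha\}.
\]
Suppose that $I_\alpha\neq\emptyset$. Then $\alpha\notin N$ by Fact \ref{models}(2), and hence $\alpha\notin M$, because $E\cap M\subset N$. Now $R\in M\cap H(\omega_1)$, so $R=h_\beta$ for some $\beta\in M$. Also, each node in $N$ is $s_\beta$ for some $\beta<\delta$. Definition \ref{construction}(2) therefore gives
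\begin{equation}\label{late}
I_\alpha\neq\emptyset\quad\Longrightarrow\quad\alpha\geq\delta,\quad R\in N_\alpha,\quad T\cap N\subset N_\alpha.
\end{equation}

Say that a set $B\subset X$ is {\it $\alpha$-correct on} $t\in R$ if, for every $i\in I_\alpha$,
\[
[t_i]\subset B\text{ when }z_i\in U_\alpha,\qquad [t_i]\cap B=\emptyset\text{ when }z_i\notin U_\alpha.
\]
Say that $t$ is {\it correct at} $\alpha$ if $U_\alpha$ itself is $\alpha$-correct on $t$. An extension of such a tuple is again correct at $\alpha$.

\begin{Claim}\label{correctset}
If $\alpha\in E$, $I_\alpha\neq\emptyset$ and $t\in R$, then some $B\in\B_\alpha$ is $\alpha$-correct on $t$.
\end{Claim}

Let $I^1=\{i\in I_\alpha:z_i\in U_\alpha\}$ and $I^0=I_\alpha\setminus I^1$. If $i\in I^1$ and $j\in I^0$, then $t_i\perp t_j$ by (A). Let $s$ be the longest common initial segment of $t_i$ and $t_j$. Since $s\in N$, we have $s\cat1=s_\beta$ for some $\beta<\delta\leq\alpha$. By Claim \ref{separate}, either $U_\beta$ or its complement is a set $B_{ij}\in\B_\alpha$ which contains $[t_i]$ and misses $[t_j]$. Then $B=\bigcup_{i\in I^1}\bigcap_{j\in I^0}B_{ij}$ is as required.

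\begin{Claim}\label{allcorrect}
For every choice of ordinals $\nu_i<\lambda_i$, some $t\in R$ extends $\langle z_i\res\nu_i:i\in J\rangle$ and is correct at every member of $E$.
\end{Claim}

We add the members of $E$ one at a time, in increasing order. Condition (B) starts the induction. Let $\alpha\in E$, and assume the claim with $E\cap\alpha$ in place of $E$. If $I_\alpha$ is empty, every tuple is correct at $\alpha$. So assume that it is not, and fix ordinals $\nu_i<\lambda_i$.

Let $Q$ be the set of $t\in R$ which extend $\langle z_i\res\nu_i:i\in J\rangle$ and are correct at every $\beta\in E\cap\alpha$. The parameters in this definition are $R$, finitely many nodes from $N$, finitely many sets $U_\beta$ with $\beta<\alpha$, and finitely many subsets of $J$. (We may assume that $J\subset\omega$.) By \eqref{late}, $Q\in N_\alpha$.

Let $D$ be the set of $p\in P_\alpha$ for which there are $t\in Q$ and $B\in\B_\alpha$ such that $B$ is $\alpha$-correct on $t$ and, for every $i\in I_\alpha$,
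\[
t_i\perp s_\alpha,\qquad\Delta(t_i,s_\alpha)\in\dom p,\qquad p(\Delta(t_i,s_\alpha))=B.
\]
The notion of being $\alpha$-correct depends on $z$ and $U_\alpha$ only through the finite sets $I^0$ and $I^1$. Hence $D\in N_\alpha$.

We show that $D$ is dense. Given $p\in P_\alpha$, choose $\nu'_i$ with $\nu_i\leq\nu'_i<\lambda_i$ and $\dom p\cap\lambda_i\subset\nu'_i$. This is possible because $\lambda_i$ is a limit ordinal. By the inductive assumption, some $t\in Q$ extends $\langle z_i\res\nu'_i:i\in J\rangle$. By (C), we may extend $t$ within $Q$ so that $t_i\perp z_i$ for all $i$. Since $t_i\in N$, Fact \ref{models}(2) gives
\[
\nu'_i\leq\Delta(t_i,z_i)<\lambda_i.
\]
For $i\in I_\alpha$, the node $s_\alpha$ agrees with $z_i$ below $\lambda_i$. So $t_i\perp s_\alpha$, and $\Delta(t_i,s_\alpha)=\Delta(t_i,z_i)$ is not in $\dom p$. Take $B$ from Claim \ref{correctset}, and extend $p$ by giving it the value $B$ at each of these ordinals. The result is in $D$.

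Consequently $W_\alpha$ extends a member of $D$. Let $t$ and $B$ be witnesses for that member. If $i\in I_\alpha$ and $y\in[t_i]$, then $\Delta(y,s_\alpha)=\Delta(t_i,s_\alpha)$, so $y\in U_\alpha$ if and only if $y\in B$. Thus $t\in Q$ is correct at $\alpha$, and Claim \ref{allcorrect} is proved.
\medskip

To finish, consider $\alpha\in E$ and $i\in J\setminus I_\alpha$. Either $s_\alpha$ is a proper initial segment of $z_i\res\lambda_i$, or the two differ below $\lambda_i$. As $E$ is finite, we can choose $\nu_i<\lambda_i$ so that, for every $\alpha\in E$ with $i\notin I_\alpha$, either
\[
s_\alpha\subset z_i\res\nu_i\qquad\text{or}\qquad s_\alpha\perp z_i\res\nu_i.
\]
Take $t$ from Claim \ref{allcorrect} for these ordinals, and let $y\in[t]$. Fix $i\in J$. We prove by induction on $\alpha\in E$ that $y_i\in U_\alpha$ if and only if $z_i\in U_\alpha$.

If $i\in I_\alpha$, this holds because $t$ is correct at $\alpha$. If $s_\alpha\subset z_i\res\nu_i$, then both points lie in $[s_\alpha]\subset U_\alpha$. In the remaining case, $\Delta(y_i,s_\alpha)$ and $\Delta(z_i,s_\alpha)$ are the same ordinal $\eta<\nu_i$. Each of the two points is then in $U_\alpha$ exactly when it is in $W_\alpha(\eta)$. Since $E$ is $z$-closed, $W_\alpha(\eta)$ is a Boolean combination of sets $U_\beta$ with $\beta\in E\cap\alpha$, and the inductive hypothesis applies.

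Hence $[t]\subset V(z,E)$.
\end{proof}

\section{Topological groups}\label{sect5}

We obtain Theorem \ref{dual} by exchanging the roles of points and clopen sets. The duality between the two hereditary properties is P. Zenor's \cite{Z}, and we include the short argument for the case we need.

Identify each member of $\B$ with its characteristic function. This makes $\B$ a subgroup of the Cantor cube $2^X$. Let $G$ be this group, with the subspace topology.

\begin{proof}[Proof of Theorem \ref{dual}]
We have $|G|\leq\aleph_1$, and $G$ is uncountable because it separates more than $\cc$ points. Being an algebra of sets which separates the points of $X$, it is dense in $2^X$.

The weight of $G$ is at most $|X|$. Given fewer than $|X|$ nonempty basic open sets, choose a coordinate $x\in X$ which none of them restricts. By density, none of them is contained in the nonempty open set $\{B\in G:x\in B\}$. So $G$ has weight, and even $\pi$-weight, $|X|=2^{\cc}$. By Theorem \ref{bounds} it is not separable.

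Suppose that $G^\omega$ is not hereditarily Lindel\"of. Then it contains a sequence of length $\omega_1$ each of whose terms has a neighborhood containing no later term. As in the proof of Theorem \ref{hs}, some $G^n$ contains such a sequence $\langle B^\xi:\xi<\omega_1\rangle$.

After passing to a subsequence, we find $m<\omega$ and points $x^\xi\in X^m$ with the following property. Whenever $\xi<\zeta$, there are $i<m$ and $j<n$ such that $x^\xi_i$ belongs to exactly one of $B^\xi_j$ and $B^\zeta_j$. We may also assume that the set
\[
A=\{(i,j)\in m\times n:x^\xi_i\in B^\xi_j\}
\]
does not depend on $\xi$. Then
\[
O_\zeta=\{y\in X^m: y_i\in B^\zeta_j\Leftrightarrow(i,j)\in A\text{ for all }i<m\text{ and }j<n\}
\]
is a neighborhood of $x^\zeta$ which contains no $x^\xi$ with $\xi<\zeta$. This contradicts Theorem \ref{hs}.
\end{proof}

There is also a group on the hereditarily separable side.

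\begin{Corollary}
Assume {\rm CH}. There is a zero-dimensional topological group of cardinality $2^{\cc}$ all of whose finite powers are Lindel\"of and hereditarily separable.
\end{Corollary}

\begin{proof}
The characteristic functions of the sets $U_\alpha$ embed $X$ in the Cantor cube of weight $\aleph_1$. Let $H$ be the subgroup generated by the image. Each finite power of $H$ is a countable union of continuous images of finite powers of $X$. Both properties are preserved by continuous images and by countable unions.
\end{proof}

\section{Remarks}

By Theorem \ref{bounds}, the cardinal $2^{\cc}$ cannot be increased in Theorem \ref{main} or in Theorem \ref{dual}. By Corollary \ref{nocompact}, CH does not allow the space in Theorem \ref{main} to be made compact, locally compact, or a Lindel\"of $\Sigma$-space.

We used CH to list the nodes of $T$, and the countable sets of tuples of nodes, in order type $\omega_1$. The set $2^{\omega_1}$ has more than $\cc$ points under a weaker assumption, but our proof does not reach that case.

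\begin{Question}
Does $2^{\aleph_0}<2^{\aleph_1}$ imply that there is an S space of cardinality greater than $\cc$?
\end{Question}

\end{document}
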